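# A short proof that every connected subcubic graph except the Petersen graph is packing (1,1,2,2)-colorable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hou, Liu and Wang proved that the vertices of every connected subcubic graph other than the Petersen graph can be partitioned into two independent sets and two sets with pairwise distances at least three. We give a short, self-contained proof.

## 1. Introduction

Graphs are finite and simple, and *subcubic* means of maximum degree at most 3. A *packing $(s_1,\dots,s_k)$-coloring* partitions the vertices into sets $V_1,\dots,V_k$, possibly empty, such that distinct vertices of $V_i$ are at distance greater than $s_i$.

**Theorem (Hou, Liu and Wang [6]).** *Every connected subcubic graph other than the Petersen graph is packing $(1,1,2,2)$-colorable.*

**Previous results.** Gastineau and Togni [5] showed that every subcubic graph is packing $(1,1,2,2,2)$-colorable and that the Petersen graph is not packing $(1,1,2,2)$-colorable. Liu, Zhang and Zhang [7] improved the first result to $(1,1,2,2,3)$ and conjectured the theorem. It was proved for generalized prisms of cycles in [1], for claw-free cubic graphs in [2] (with a short proof in [8]), and for non-regular graphs by El Zein and Mortada [4]. To my knowledge, the only proof of the full theorem is the one in [6], which depends on structural lemmas from [7]. As explained in [6], the theorem settles the conjecture from [1] that the 1-subdivision of every subcubic graph has packing chromatic number at most 5.

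**What is borrowed.** The extremal choice of two independent sets, the conflict graph, the two kinds of cycles in it, and the rotation of colors come from [7]. The plan of minimizing the number of cycles and then pushing one cycle through the graph is that of [6]. Such walks are familiar from Brooks-type partition theorems; see Catlin [3] and Rabern [9]. The exchange along an alternating path in Lemma 2 also appears in [4].

**What is new.** The contribution is a simpler proof, which uses no outside result.

- Lemma 3 shows that *every* push moves the cycle to a different component. The Petersen graph arises just once, from a single propagation rule. This replaces the search in [6, Lemmas 11 and 13–15] for suitable pushes in three types of triangles and in longer cycles.
- If the walk returns to a component that it left earlier, we examine the last push in the *earlier* coloring and get a contradiction at once. This replaces the classification of "interfaces" in [6], together with Lemmas 16 and 17 and Claim 18 there.
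- We need neither the reduction to a single cycle [6, Lemma 10] nor the reduction to cubic graphs. Working with induced cycles also removes the need for the degree analysis of the conflict graph in [7].

## 2. Optimal colorings

Let $G$ be a connected subcubic graph other than the Petersen graph. Neighbors, adjacency and distance always refer to $G$.

From now on, a *coloring* gives each vertex one of the colors 1, 2 and *red*, so that color classes 1 and 2 are independent. Red vertices may be adjacent. The *conflict graph* $H=H(c)$ of a coloring $c$ has the red vertices as its vertices, two being joined when their distance is at most 2. It suffices to find a coloring for which $H$ is a forest: color classes 1 and 2 and the two sides of a bipartition of $H$ then form a packing $(1,1,2,2)$-coloring.

A coloring is *optimal* if it has as few red vertices as possible and, subject to this, as many *red edges* (edges of $G$ with both ends red) as possible. A red vertex is *single* if it has no red neighbor, and *paired* otherwise. We call $z$ a *mate* of a red vertex $u$ if, for some $i\in\{1,2\}$, it is the only neighbor of $u$ of color $i$. In that case we can *swap* $u$ and $z$, that is, interchange their colors, and the result is again a coloring.

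**Lemma 1.**

(a) *In a coloring with the minimum number of red vertices, every independent set $Z$ of red vertices has at least $|Z|$ neighbors of color $i$, for $i=1,2$. In particular, each red vertex has neighbors of both colors 1 and 2, and hence at most one red neighbor.*

(b) *In an optimal coloring, let $z$ be a mate of a single vertex $u$. Then $u$ is the only red neighbor of $z$. Swapping them gives an optimal coloring in which $z$ is single and has mate $u$.*

*Proof.* (a) Otherwise, make the neighbors of $Z$ of color $i$ red and give $Z$ color $i$. This reduces the number of red vertices.

(b) The swap keeps the number of red vertices and destroys no red edge, so it creates none. Afterwards $u$ has the old color of $z$, which no other neighbor of $z$ has. ∎

**Lemma 2.** *In an optimal coloring, every cycle of $H$ is a whole component of $H$ and is of one of the following two kinds.*

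- *A **star** consists of the three neighbors of a non-red vertex $x$, its center. Each vertex $t$ of the star has neighbors $x,t_1,t_2$, where $t_i$ has color $i$ and has no red neighbor except $t$.*

- *A **ring** is not a star, and consists of the red vertices of a cycle $C$ of $G$, in their cyclic order. Up to interchanging colors 1 and 2:*

  (i) *the non-red vertices of $C$ have color 2, and every edge outside $E(C)$ at a vertex of $C$ leads to a vertex of color 1;*

  (ii) *rotating the colors along $C$ preserves optimality, and any prescribed vertex of $C$ can be made single by a rotation;*

  (iii) *no red vertex outside $C$ is within distance 2 of $C$.*

*Proof.* Suppose that a non-red vertex $x$ has three red neighbors, and let $t$ be one of them. We may give $x$ either color 1 or color 2. So by Lemma 1(a), $t$ has neighbors $t_1,t_2\ne x$ of colors 1 and 2. Thus $t$ is single, and $t_i$ is its mate when $x$ has color $3-i$. By Lemma 1(b), $t_i$ has no other red neighbor. Hence the neighbors of $x$ form a star, which is a triangle component of $H$.

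Every component of $H$ that contains a cycle contains an induced cycle. It therefore remains to show that an induced cycle $O$ of $H$ which is not a star is a ring; by (iii) it is then a component.

Join consecutive vertices of $O$ by an edge of $G$ if possible, and otherwise through a common neighbor, called a *link*. Links are not red, by Lemma 1(a). Since $O$ is not a star, each link has exactly two red neighbors. So the links are distinct, and we obtain a cycle $C$ of $G$. The two links next to a single vertex have the same color: otherwise one of them would be its mate, contrary to Lemma 1(b).

We claim that any two paired vertices of $O$ are adjacent. If not, cut $C$ into paths at its paired vertices. Since no red vertex has two red neighbors, one of these paths has nonadjacent ends. Its inner red vertices are single, so it alternates between $k+1$ independent red vertices and $k$ links, all of one color $i$. None of these red vertices has a further neighbor of color $i$, since each needs a neighbor of color $3-i$ and each end also has a red neighbor. This contradicts Lemma 1(a).

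Thus $O$ has at most two paired vertices. If it has two, they are consecutive on $C$, because $O$ is induced. It follows that all links have the same color, say 2. Each red vertex of $C$ has a neighbor of color 1, and a third neighbor of a link can only have color 1. This proves (i).

By (i), a rotation gives a coloring with the same numbers of red vertices and red edges. Since $O$ has at least three vertices, it has a single vertex, which can be rotated to any position. This proves (ii).

Finally, any vertex outside $C$ with a neighbor on $C$ has color 1, and some rotation makes it the mate of a single vertex of $C$. By Lemma 1(b), it has no red neighbor outside $C$. This proves (iii). ∎

The *color* of a star is that of its center, and the *color* of a ring is that of its links. By Lemma 2, a single vertex on a cycle of $H$ has a mate of color 1 exactly when the cycle has color 2.

## 3. Pushing a cycle

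An optimal coloring is *extremal* if its conflict graph has as few cycles as possible among optimal colorings. Recoloring the center of a star does not change $H$. Rotating a ring replaces one cycle component by another and leaves all other components unchanged. So both operations preserve extremality.

Let $c$ be extremal, let $u$ be a single vertex on a cycle $O$ of $H(c)$, and let $z$ be a mate of $u$. Swapping $u$ and $z$ gives an optimal coloring $c'$ with
$$H(c')-z=H(c)-u.$$
This graph has one cycle fewer than $H(c)$, so by extremality $z$ lies on a cycle $O'$ of $H(c')$. By Lemma 2, $O'$ is a component. Hence **$c'$ is extremal, and the path $O'-z$ is a component of $H(c)-u$.** We call this swap a *push*. By Lemma 1(b), its reverse is also a push.

**Lemma 3.** *In every push, $O'-z\neq O-u$.*

*Proof.* Suppose that $O'-z=O-u$.

*Case 1: $O$ or $O'$ is a star.* Reversing the push if necessary, assume that $O=\{u,v,w\}$ is a star with center $x$. Use the notation of Lemma 2. Whenever $\{r,s,t\}=O$ and $\{i,j\}=\{1,2\}$, the vertex $r_i$ is adjacent to none of $s,x,s_i$. So $r_i$ is within distance 2 of $s$ if and only if $r_is_j\in E(G)$. We claim that
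$$r_is_j\in E(G)\quad\Longrightarrow\quad r_it_j\in E(G). \tag{$*$}$$
Indeed, give $x$ color $j$ and swap $r$ with $r_i$. This is a push. The new cycle is a component containing $r_i$ and $s$, so it is the triangle $\{r_i,s,t\}$. Thus $r_i$ is within distance 2 of $t$, which proves $(*)$.

We may assume that $z=u_1$. Since $O'=\{u_1,v,w\}$, we have $u_1v_2\in E(G)$. Applying $(*)$ successively at $v_2,w_1,u_2,v_1,w_2$ produces the hexagon
$$u_1\,v_2\,w_1\,u_2\,v_1\,w_2.$$
Its three pairs of opposite vertices have the common neighbors $u,v,w$, which are all adjacent to $x$. These ten vertices form a Petersen graph. As $G$ is connected and subcubic, this is all of $G$, a contradiction.

*Case 2: $O$ and $O'$ are rings.* Say $O$ has color 2 in $c$, so that $z$ has color 1. Let $p,y,u,y',q$ be consecutive vertices of the corresponding cycle $C$ of $G$. Then $p$ and $q$ are the ends of the path $O-u=O'-z$. As $z$ is single in $c'$, it has a common neighbor with $p$, and by (i) this neighbor is a link of $C$. This link must be $y$. Otherwise it would have three red neighbors in $c'$, and $O'$ would be a star. So $z$ is adjacent to $y$, and likewise to $y'$.

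Now rotate $c$ by one step, so that $y$ receives the color of $u$. Then $y$ is single with mate $z$, and $y'$ is a second red neighbor of $z$. This contradicts Lemma 1(b). ∎

## 4. Proof of the theorem

Take an extremal coloring, with conflict graph $H_0$. We show that $H_0$ is a forest. Suppose instead that it has a cycle $O_0$, say of color 2, and put $P_0=O_0$.

For $k=0,1,2,\dots$, we have an extremal coloring, a cycle $O_k$ of color 2, and a nonempty subgraph $P_k$ of $O_k$. Step $k$ is as follows.

1. Choose a vertex $u_k$ of $P_k$. If it is not single, then $O_k$ is a ring; rotate it to make $u_k$ single, and keep the name $O_k$ for the resulting cycle. Call the current coloring $c_k$.
2. Swap $u_k$ with its mate $z_k$ of color 1. Let $O_{k+1}$ be the cycle created by this push, and put $P_{k+1}=O_{k+1}-z_k$.

After the push, $z_k$ is single and its mate $u_k$ has color 1. So $O_{k+1}$ has color 2, and the process can always continue.

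The path $P_{k+1}$ is a component of $H(c_k)-u_k$. It is therefore either a component of $H_0$ that has not yet been used, or one of the paths $O_j-u_j$, $j\le k$, left behind by the pushes. Since $H_0$ has finitely many components, there is a first step $n$ at which the second alternative occurs, say
$$P_{n+1}=O_j-u_j.$$
By Lemma 3, $j<n$. Write $u=u_n$ and $z=z_n$, and let $p,q$ be the ends of $P_{n+1}$. Since $z$ closes this path into a cycle and is single after step $n$, it is at distance exactly 2 from both $p$ and $q$.

The vertex $u$ belongs to $P_n$, a component of $H_0$ first used by the push in step $n-1$. So $u$ is red from the start until the push in step $n$, and $u\notin O_j$. Rotations do not change color class 1. The push in a step $k<n$ changes this class only at $u_k$ and $z_k$. Neither of these is adjacent to $u$, because $u_k$ is single just before that push and $z_k$ is single just after it. Hence **already in $c_j$, the vertex $z$ is the mate of $u$ of color 1.**

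We now work in $c_j$, where no neighbor of $z$ has color 1.

*Suppose that $O_j$ is a ring*, with cycle $C$ in $G$. By Lemma 2(i), a common neighbor of $z$ and $p$ lies on $C$. So $u$ is a red vertex outside $C$ within distance 2 of $C$. This contradicts Lemma 2(iii).

*Suppose that $O_j$ is a star*, with center $x$. All neighbors of $x$ are red, so $z$ is not adjacent to $x$. Thus $z$ is adjacent to $p_2$ and $q_2$, and its three neighbors are $u,p_2,q_2$. Swap $u$ and $z$, and give $x$ color 1. The number of red vertices is unchanged, but the independent red set $\{z,p,q\}$ now has only two neighbors of color 2, namely $p_2$ and $q_2$. This contradicts Lemma 1(a).

Hence $H_0$ is a forest, and $G$ is packing $(1,1,2,2)$-colorable. ∎

## References

1. B. Brešar, S. Klavžar, D. F. Rall and K. Wash, Packing chromatic number, (1,1,2,2)-colorings, and characterizing the Petersen graph, *Aequationes Math.* 91 (2017), 169–184.
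2. B. Brešar, K. Kuenzel and D. F. Rall, Claw-free cubic graphs are (1,1,2,2)-colorable, arXiv:2409.15455.
3. P. A. Catlin, Another bound on the chromatic number of a graph, *Discrete Math.* 24 (1978), 1–6.
4. A. El Zein and M. Mortada, Advances on the packing coloring conjectures of subcubic graphs, arXiv:2503.20239.
5. N. Gastineau and O. Togni, $S$-packing colorings of cubic graphs, *Discrete Math.* 339 (2016), 2461–2470.
6. X. Hou, X. Liu and X. Wang, Every connected subcubic graph except the Petersen graph is packing (1,1,2,2)-colorable, arXiv:2603.23434.
7. X. Liu, X. Zhang and Y. Zhang, Every subcubic graph is packing (1,1,2,2,3)-colorable, *Discrete Math.* 348 (2025), 114610.
8. M. Mortada and A. El Zein, A short proof that every claw-free cubic graph is (1,1,2,2)-packing colorable, arXiv:2512.24001.
9. L. Rabern, Destroying non-complete regular components in graph partitions, arXiv:1102.1169.
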